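\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\sT}{\mathsf T}

\title{Universal Models for Contact Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
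Bruce, Grabowska and Grabowski realised each contact groupoid inside the
canonical contact groupoid of its own reduced groupoid. We replace this
varying ambient object by fixed matrix models. A compact contact groupoid
embeds in the canonical contact groupoid of a groupoid of \emph{partial
isometries} if and only if the maximal tori of its isotropy groups have
\emph{finite monodromy}. Over a base with finite fundamental group this is
automatic, except in rank two, where it can fail over the three-sphere. In
rank at least four, the condition means that a finite cover is Morita
equivalent to the canonical contact groupoid of a compact connected Lie
group. The realisation theorem is also extended for contact groupoids that
are not compact.
\end{abstract}

\section{Introduction}

Contact groupoids are the global objects of Jacobi geometry. The basic
examples come from cotangent bundles: for any Lie groupoid $\cH$, the
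covectors with non-zero source and target form the \emph{canonical contact
groupoid} $\cC(\cH)\subset\sT^*\cH$. Bruce, Grabowska and Grabowski
\cite[Theorem~5.8]{BGG} proved that every contact groupoid $\cG$ is a contact
subgroupoid of $\cC(\cG_0)$, where $\cG_0=\cG/\R^\times$. Here the ambient
groupoid is built from $\cG$, so it is no simpler than $\cG$. Our aim is to
find out when it can be taken from a fixed list, in the way that the unitary
groups receive all compact Lie groups.

The list we use consists of the groupoids $\cU_{n,N}$ of partial isometries
of $\mathbb C^N$ of rank $n$. For compact $\cG_0$ there is exactly one
obstruction. The isotropy groups of $\cG_0$ have a common rank $r$, and
continuation of their maximal tori produces a \emph{monodromy group}
$\Gamma\subset{\rm GL}(r,\Z)$. A realisation in some $\cC(\cU_{n,N})$ exists
precisely when $\Gamma$ is finite. We do not assume that $\cG$ is regular or
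co-orientable, or that its source fibres or isotropy groups are connected.

The correspondence between contact and homogeneous symplectic groupoids has
been carried over to precontact, holomorphic and shifted structures
\cite{V,VW,MTV}; see \cite{PSV} for a recent account of the underlying
dictionary. For compact contact groupoids, the closest work known to us is
that of Angulo, Salazar and Sepe \cite{ASS}, who proved that their
deformations are trivial. We are not aware of an earlier universal model or
global structure theorem for this class.

The main difficulty is to construct a faithful representation of $\cG_0$.
Such representations exist for compact orbifolds, by a theorem of Pardon
\cite{Par}. With isotropy of positive dimension they may fail to exist, as
torus bundles show \cite[Example~2.10]{Tr}, and for a general compact Lie
groupoid even trivial monodromy is not enough (Remark~\ref{r:gerbe}). The
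contact structure is what removes the remaining obstructions.

Our principal results are the following.
\begin{itemize}\itemsep=0pt
\item Any contact groupoid has a realisation in
$\cC(\cH\times{\rm Pair}(\R^N))$, for any Morita morphism $\cG_0\to\cH$. If
$\cG_0$ is proper, every embedding $\cG_0\subset\cH$ lifts to a realisation
in $\cC(\cH)$ (Theorem~\ref{t:lift} and Corollary~\ref{c:morita}).
\item A compact contact groupoid has a realisation in some $\cC(\cU_{n,N})$
if and only if its monodromy is finite (Theorem~\ref{t:main}).
\item For $r\geq4$, this holds if and only if a finite cover is Morita
equivalent to $\cC(K)$ for a compact connected Lie group $K$
(Theorem~\ref{t:main}).
\item If the base has finite fundamental group and $r\neq2$, a realisation in
some $\cC(\cU_{n,N})$ always exists (Corollary~\ref{c:pi1}). Rank two is a
true exception (Example~\ref{e:S3}).
\end{itemize}

\begin{Remark}
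Several of our tools are borrowed. The local theory rests on Zung's
linearisation theorem \cite{Z}. The manifold of frames, the Weyl group and
the volume polynomial are homogeneous versions of constructions of Crainic,
Fernandes and Mart\'inez Torres \cite{CFM3}, who also attached gerbes to
regular proper symplectic groupoids \cite{CFM2}. Integral projective
structures appear in Jacobi geometry in \cite{SS}, and developing onto a
sphere is familiar from Lerman's work on contact toric manifolds \cite{L}.
Gluing local models through an abelian sheaf of automorphisms is the method
of Knop \cite{K}. The computation \eqref{eq:stokes} adapts a classical
argument of Blanchard \cite{Bl}.
\end{Remark}

The table shows how the model simplifies as the hypotheses grow stronger.

\begin{center}\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|p{6.3cm}||p{7.7cm}|}\hline
\textbf{Hypothesis} & \textbf{Model}\\ \hline
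None \cite{BGG} & $\cG\subset\cC(\cG_0)$\\ \hline
$\cG_0\to\cH$ a Morita morphism &
$\cG\subset\cC(\cH\times{\rm Pair}(\R^N))$\\ \hline
$\cG_0$ proper, $\cG_0\subset\cH$ & $\cG\subset\cC(\cH)$\\ \hline
$\cG_0$ compact, $\Gamma$ finite & $\cG\subset\cC(\cU_{n,N})$\\ \hline
$\cG_0$ compact, $\Gamma$ finite, $r\geq4$ &
$\cC(K)$, up to finite cover and Morita equivalence\\ \hline
\end{tabular}
\end{center}

\noindent\textbf{Plan of the paper.} Section~\ref{s:real} deals with
realisations of arbitrary contact groupoids. In Section~\ref{s:mon} we
introduce the monodromy, and in Section~\ref{s:str} we determine the
structure of the groupoid when the monodromy is finite. The main theorem is
assembled in Section~\ref{s:main}.

\section{Realisations of contact groupoids}\label{s:real}

\subsection{The canonical realisation}

All manifolds are Hausdorff and second countable. As in \cite{BGG}, a
\emph{contact groupoid} is a symplectic groupoid
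$(\cG\rightrightarrows M,\omega)$ with a principal $\R^\times$-action
${\rm h}$ by groupoid automorphisms such that
${\rm h}_\tau^*\omega=\tau\omega$. We write $\pi\colon\cG\to\cG_0$ for the
projection onto the \emph{reduced groupoid} $\cG_0\rightrightarrows M_0$. By
\cite[Theorem~4.10]{BGG}, $\cG$ is the action groupoid of an action of
$\cG_0$ on $M$ that commutes with ${\rm h}$.

We use the following description of the cotangent groupoid
$\sT^*\cH\rightrightarrows{\rm A}^*(\cH)$. Covectors $a,b,c$ at $g,g',gg'$
satisfy $ab=c$ exactly when
\begin{equation}\label{eq:cot}
c(v\bullet v')=a(v)+b(v')
\end{equation}
for all composable tangent vectors $v,v'$. In particular, these triples form
a vector space for fixed $(g,g')$. Up to translation, the source and target
of a covector are its restrictions to $\ker dt$ and $\ker ds$. The symplectic
form is the differential of the Liouville form $\theta_\cH$.

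\begin{Definition}
A \emph{realisation} of $\cG$ in $\cC(\cH)$ is an $\R^\times$-equivariant
symplectic embedding of Lie groupoids $\Psi\colon\cG\to\cC(\cH)$.
\end{Definition}

Let $\nabla$ be the Euler vector field and $\theta=i_\nabla\omega$. This form
is multiplicative, homogeneous and nowhere zero, with $d\theta=\omega$ and
$\theta(\nabla)=0$. Hence $\theta_g=\pi^*\Psi_0(g)$ for an equivariant
embedding $\Psi_0\colon\cG\to\sT^*\cG_0$. The map $\pi$ is a surjective
submersion on composable pairs, so \eqref{eq:cot} shows that $\Psi_0$ is a
groupoid morphism. It does not vanish on units, so it is a realisation in
$\cC(\cG_0)$. This is the realisation found in \cite{BGG}. (A contact form on
$\cG_0$ need not be multiplicative, cf.\ \cite[Remark~5.9]{BGG}, but we have
used only the form $\theta$ on $\cG$.)

\subsection{Change of the ambient groupoid}

\begin{Theorem}\label{t:lift}
Let $\cG$ be a contact groupoid and let $\cG_0\subset\cH$ be an embedding of
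Lie groupoids. Assume one of the following:
\begin{itemize}\itemsep=0pt
\item[$(a)$] $M_0$ is transverse to the orbits of $\cH$, and
$\cG_0=\cH|_{M_0}$;
\item[$(b)$] $\cG_0$ is proper.
\end{itemize}
Then the embedding is covered by a realisation of $\cG$ in $\cC(\cH)$.
\end{Theorem}

\begin{proof}
Restriction of covectors $\sT^*\cH|_{\cG_0}\to\sT^*\cG_0$ is a fibrewise
surjective groupoid morphism. It suffices to lift $\Psi_0$ through it to an
equivariant morphism $\Psi$. Indeed, such a lift is an embedding, has
non-zero sources and targets, and satisfies $\Psi^*\theta_\cH=\theta$. A
linear splitting of ${\rm A}^*(\cH)|_{M_0}\to{\rm A}^*(\cG_0)$ gives an
equivariant lift $\psi\colon M\to{\rm A}^*(\cH)$ of the base map of $\Psi_0$.

$(a)$ The map $(t,s)$ of $\cH$ is transverse to $M_0\times M_0$. So the
covectors conormal to $\cG_0$ are the $t^*a-s^*b$ with $a,b$ conormal to
$M_0$. Such a covector has target $\rho^*a$ and source $\rho^*b$, where
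$\rho$ is the anchor. By transversality, $\rho^*$ maps the conormal bundle of
$M_0$ isomorphically onto the annihilator of ${\rm A}(\cG_0)$. Therefore
$\Psi_0(g)$ has exactly one lift $\Psi(g)$ with source $\psi(s(g))$ and
target $\psi(t(g))$. This lift is smooth in $g$, and uniqueness makes it
equivariant and multiplicative.

$(b)$ The covectors $\Psi_0(g)$ and $\psi(s(g))$ define functionals on
$\sT\cG_0$ and on $\ker dt\subset\sT\cH$ at $\pi(g)$, which agree on the
intersection. Extend them by zero on a fixed complement of the subbundle
$\sT\cG_0+\ker dt$. This gives a smooth equivariant lift $\sigma$ of $\Psi_0$
with $s\circ\sigma=\psi\circ s$.

We now average, as in \cite{C,Z}. A Haar system and a cut-off function on
$\cG_0$ give a smooth left-invariant family of compactly supported
probability measures on its target fibres. Transfer them by $\pi$ to the
target fibres of $\cG$ and put
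\[
\Psi(g)=\int_{t(k)=s(g)}\sigma(gk)\,\sigma(k)^{-1}\,dk .
\]
Every value of the integrand is a lift of $\Psi_0(g)$, so $\Psi$ is a smooth
equivariant lift. For composable $g,g'$ we have
\[
\big(\sigma(gg'k)\sigma(g'k)^{-1}\big)\big(\sigma(g'k)\sigma(k)^{-1}\big)
=\sigma(gg'k)\sigma(k)^{-1}.
\]
Since \eqref{eq:cot} is linear, this identity can be integrated over $k$. By
left invariance, the result is $\Psi(g)\Psi(g')=\Psi(gg')$.
\end{proof}

Taking $\cH=\cG_0$ in $(a)$ returns the realisation of \cite{BGG}.

\begin{Corollary}\label{c:morita}
Let $\cG$ be any contact groupoid and $f\colon\cG_0\to\cH$ a Morita morphism.
Then $\cG$ has a realisation in $\cC(\cH\times{\rm Pair}(\R^N))$, with
$N=2\dim M_0+1$.
\end{Corollary}

\begin{proof}
Choose an embedding $e\colon M_0\to\R^N$. Then $(f,e\circ t,e\circ s)$
identifies $\cG_0$ with the restriction of $\cH\times{\rm Pair}(\R^N)$ to the
transversal $\{(f(x),e(x))\}$.
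\end{proof}

\subsection{Groupoids of partial isometries}

Let $\cU_{n,N}$ be the set of complex $N\times N$ matrices $u$ for which
$u^*u$ is a projection of rank $n$. With $s(u)=u^*u$, $t(u)=uu^*$ and the
matrix product, it is a compact Lie groupoid over the Grassmannian (cf.\
\cite{OS}). A representation of a Lie groupoid on a vector bundle of finite
rank is \emph{faithful} if every isotropy group acts faithfully. We may
always take it to be complex.

\begin{Proposition}\label{p:iso}
A compact Lie groupoid embeds in some $\cU_{n,N}$ if and only if it has a
faithful representation.
\end{Proposition}

\begin{proof}
The tautological representation of $\cU_{n,N}$ is faithful. Conversely, give
a faithful representation $E$ an invariant Hermitian metric and embed it
isometrically in a trivial bundle. Add a trivial representation of rank one,
embedded in a second trivial bundle as the span of $(1,e(x))$, where $e$ is a
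Euclidean embedding of the base. We obtain a morphism to some $\cU_{n,N}$
which embeds the base and each isotropy group. It is thus an injective
immersion of a compact manifold.
\end{proof}

\section{Compact contact groupoids and their monodromy}\label{s:mon}

\subsection{Finite covers and charts}

We call $\cG$ \emph{compact} if $\cG_0$ is compact. From now on $\cG$ is
compact and the orbit space $B=M_0/\cG_0$ is connected; in general one treats
the finitely many components of $B$ separately.

A \emph{finite cover} of $\cG$ is the contact groupoid
$\cG\ltimes(M\times_{M_0}M_0')$, where $M_0'\to M_0$ is a
$\cG_0$-equivariant finite covering with connected orbit space. If its
reduced groupoid $\cG_0\ltimes M_0'$ has a faithful representation, so does
$\cG_0$: take the direct sum over the fibres of the covering.

We call $\cG$ \emph{co-oriented} if it is given as the product of $\cG_0$
with the unit groupoid $\R^\times$. Then $\theta=\tau\theta_0$, where $\tau$
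is the coordinate on $\R^\times$ and $\theta_0$ is a multiplicative contact
form on $\cG_0$. Conversely, any such form defines a contact groupoid.
Averaging gives a $\cG_0$-invariant norm on the $\R^\times$-bundle $M$, and
the points of norm one form an equivariant double covering of $M_0$. Hence
$\cG$ has a co-oriented finite cover (compare \cite{ASS}). \emph{Until
Section~\ref{s:main} we assume that $\cG$ is co-oriented.}

Let $K_x$ be the isotropy group of $\cG_0$ at $x$, with identity component
$K_x^0$, and put $\xi_x=\theta_0|_{\fk_x}$. By multiplicativity, the family
$(\xi_x)$ is invariant under conjugation by arrows. For a vector space $E$ we
write $S(E)=(E\setminus\{0\})/\R_+$.

Zung's theorem \cite[Theorem~2.5]{Z} says that a proper symplectic groupoid
is isomorphic, near a fixed point with isotropy group $K$, to the symplectic
groupoid $\sT^*K=K\ltimes\fk^*$ near $0$. The group $K$ may be disconnected.
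The theorem applies to a small slice at any point, and has the following
contact version.

\begin{Lemma}\label{l:chart}
For every $x\in M_0$ we have $\xi_x\neq0$, and the restriction of $\cG_0$ to
a suitable slice at $x$ is isomorphic to $K_x\ltimes V$, where
$V\subset S(\fk_x^*)$ is a small invariant ball centred at $[\xi_x]$. For
$v\in V$, the ray $[\xi_v]$ is the restriction of $v$ to $\fk_v$.
\end{Lemma}

\begin{proof}
Let $\Sigma$ be a slice for $\cG_0$ at $x$. Apply Zung's theorem to the slice
$\Sigma\times\R_+$ of $\cG$ at $(x,1)$, with an isomorphism that is the
identity on $K_x$. Translation by the invariant covector $\xi_x$ is an
automorphism of the symplectic groupoid $\sT^*K_x$. So we may take the model
to be $K_x\ltimes V'$, with $V'$ a ball centred at $\xi_x$.

The form $\theta-\theta_{K_x}$ is closed and restricts to zero on
$K_x\times\{\xi_x\}$, so it is exact. On each isotropy group it is both exact
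and invariant, hence zero. Thus $\theta$ restricts to $v|_{\fk_v}$ on the
isotropy algebra at $v\in V'$.

The fixed points $(x,\tau)$ form an embedded curve $v(\tau)$ of invariant
covectors. The maps ${\rm h}_\tau$ induce a continuous family of
automorphisms of $K_x$ through the identity, and such a family fixes all
invariant covectors. So ${\rm h}_\tau^*\theta=\tau\theta$ gives
$v(\tau)=\tau\xi_x$. It follows that $\xi_x\ne0$, and that the invariant
hypersurface $\{\tau=1\}$ of $V'$ is transverse to the ray through $\xi_x$.
Project this hypersurface radially to $S(\fk_x^*)$.
\end{proof}

We call $K_x\ltimes V$ a \emph{chart}. By Morita invariance, equivariant
bundles and maps over the saturation of a chart are the same as
$K_x$-equivariant ones over $V$. Coadjoint stabilisers contain maximal tori,
so all the groups $K_x$ have the same rank $r\geq1$, the \emph{rank} of
$\cG$.

\subsection{Frames and monodromy}

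Put $T=\R^r/\Z^r$ and $\bS=S(\ft^*)$. A \emph{frame} is a pair $(x,\phi)$,
where $\phi$ is an isomorphism of $T$ onto a maximal torus of $K_x$. On the
set $X$ of frames, $\cG_0$ acts by conjugation and ${\rm GL}(r,\Z)$ acts by
reparametrisation. Consider the maps
\[
q\colon X\to Y=X/\cG_0,\qquad
\delta\colon Y\to\bS,\quad \delta[x,\phi]=[\phi^*\xi_x].
\]

In a chart at $x$, the map $\phi^*$ identifies the fixed set $V^{\phi(T)}$
with an open ball $D_\phi\subset\bS$. The frames over $V$ form a disjoint
union of pieces
\begin{equation}\label{eq:piece}
K_x^0/\phi(T)\times D_\phi ,
\end{equation}
one for each $K_x^0$-conjugacy class of $\phi$. Their image in $Y$ is a
disjoint union of balls $D_\phi$, one for each $K_x$-conjugacy class. By
Lemma~\ref{l:chart}, $\delta$ is the inclusion on each ball. These
descriptions make $X$ a manifold; a family of frames is smooth when it is a
smooth family of maps $T\to\cG_0$. They also show that $Y$ is a manifold
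(Hausdorff because $\cG_0$ is compact), that $q$ is a proper submersion, and
that $\delta$ is an equivariant local diffeomorphism. Finally,
${\rm GL}(r,\Z)$ acts properly on $Y$ with quotient $B$, and the stabiliser
of $[x,\phi]$ is $N_{K_x}(\phi T)/Z_{K_x}(\phi T)$.

\begin{Definition}
Fix a component $\widehat B$ of $Y$ and put
$\widehat X=q^{-1}(\widehat B)$. The stabiliser
$\Gamma\subset{\rm GL}(r,\Z)$ of $\widehat B$ is the \emph{monodromy group}
of $\cG$.
\end{Definition}

The group $\Gamma$ is defined up to conjugacy, and $B=\widehat B/\Gamma$. It
is finite if and only if $\widehat B$ is compact, that is, if and only if the
components of $X$ are compact. The last condition is unaffected by finite
covers. We can therefore speak of the rank and of \emph{finite monodromy} for
any compact contact groupoid, by using any co-oriented finite cover.

For $b=[x,\phi]$, the frame carries the roots and coroots of $K_x^0$ to $T$.
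Let $\Phi_b$ be the resulting set of roots. Each reflection $s_\alpha$,
$\alpha\in\Phi_b$, fixes $b$. In the chart at $x$,
\begin{equation}\label{eq:roots}
\Phi_{b'}=\{\alpha\in\Phi_b\mid\langle\delta(b'),\alpha^\vee\rangle=0\},
\qquad b'\in D_\phi .
\end{equation}
Let $W\subset\Gamma$ be generated by all these reflections for
$b\in\widehat B$. We call $b$, $x$ and $(x,\phi)$ \emph{regular} if
$\Phi_b=\varnothing$.

Over the regular part of $M_0$, the map $X\to M_0$ is a principal
${\rm GL}(r,\Z)$-covering. It is trivial over the regular part of a chart:
its sheets are obtained by replacing $D_\phi$ in \eqref{eq:piece} with one of
its open Weyl chambers. The non-regular set is locally a finite union of
submanifolds of codimension at least three, so it does not disconnect any
connected open set. Hence the covering extends uniquely to a
$\cG_0$-equivariant principal covering
\[
\widetilde M\to M_0 .
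\]
The map $q$ extends from the regular frames to a continuous map
$\kappa\colon\widetilde M\to Y$, which sends each sheet over a chart onto the
corresponding closed chamber of $D_\phi$. It is $\cG_0$-invariant and
${\rm GL}(r,\Z)$-equivariant.

\subsection{The volume polynomial}

A frame defines a principal $T$-bundle
$s^{-1}(x)\to F_{x,\phi}=s^{-1}(x)/\phi(T)$, where the source fibre is that
of $\cG_0$. Let $c\in H^2(F_{x,\phi};\ft)$ be its Chern class.

\begin{Lemma}\label{l:vol}
The closed manifold $F_{x,\phi}$ is orientable, of even dimension $2m$. For
each of its components $F$, the polynomial
$\eta\mapsto\int_F\langle\eta,c\rangle^m$ on $\ft^*$ is non-zero. The product
$P$ of the squares of these polynomials is the same for all
$(x,\phi)\in\widehat X$, and $b\in\widehat B$ is regular if and only if $P$
is non-zero on the ray $\delta(b)$.
\end{Lemma}

\begin{proof}
By multiplicativity, $\theta_0|_{s^{-1}(x)}$ is $T$-invariant and takes the
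constant value $\langle\phi^*\xi_x,A\rangle$ on the vector field generated by
$A\in\ft$. So $d\theta_0$ descends to a closed form on $F_{x,\phi}$, whose
class is $\pm\langle\phi^*\xi_x,c\rangle$.

In any symplectic groupoid, the symplectic form restricts on a source fibre
to the pull-back by $t$ of the symplectic form of the orbit, up to sign. The
kernel of the descended form therefore has constant dimension
$\dim K_x-r$. Thus the form is symplectic if $x$ is regular, and everywhere
degenerate otherwise.

Since $s$ is a proper submersion, the $T$-bundles in question form a locally
trivial family over $D_\phi$, in which the regular points are dense. All the
assertions follow, because $\widehat B$ is connected.
\end{proof}

\begin{Proposition}\label{p:pi1}
If the components of $M_0$ have finite fundamental groups and $r\neq2$, then
the monodromy is finite.
\end{Proposition}

\begin{proof}
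The group ${\rm GL}(1,\Z)$ is finite, so let $r\geq3$. The components of
$\widetilde M$ are compact. As $q$ is a proper submersion, each component of
the regular part of $\widehat B$ is the image of a component of the set of
regular frames. It thus lies in the image under $\kappa$ of a component of
$\widetilde M$, and is relatively compact.

Pull back a round metric by $\delta$, and let
$\gamma\colon[0,a)\to\widehat B$, $a<\infty$, be a geodesic starting at a
fixed regular point. Then $P\circ\delta\circ\gamma$ is a non-zero
trigonometric polynomial, so it has finitely many zeros in $[0,a)$. Hence
$\gamma$ eventually stays in one component of the regular part, and can be
extended. By the Hopf--Rinow theorem $\widehat B$ is complete. So $\delta$ is
a covering of the simply connected sphere $\bS$, and $\widehat B$ is compact.
\end{proof}

\begin{Example}
Let $r=2$ and let $A\in{\rm SL}(2,\Z)$ have trace greater than $2$. Let
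$J\subset\ft^*$ be a branch of an $A$-invariant hyperbola. The Liouville form
makes the bundle of groups
$(T\times J)/\langle A\rangle\to J/\langle A\rangle$ the reduced groupoid of
a compact contact groupoid. Its monodromy group is the infinite group
$\langle A\rangle$.
\end{Example}

\begin{Example}\label{e:S3}
Infinite monodromy also occurs over $S^3$. Let $H=\R\times{\rm SU}(2)$. On
$\mathfrak h^*$, let $x$ be the first coordinate, and let $y$ be the
invariant norm on $\mathfrak{su}(2)^*$ for which
$\varepsilon\mapsto\exp(\varepsilon\,dy)$ has least period $1$. Choose a
smooth non-decreasing function $\chi$, equal to $0$ on $(-\infty,-1]$ and to
$1$ on $[1,\infty)$. For $y\ne0$ put
\[
f=x+y\,\chi(x/y),\qquad z=\exp(df)\in H .
\]
Near the two half-axes $y=0$ we have $f=x$ or $f=x+y$, so $z=\exp(dx)$ there.
Thus $z$ is smooth and equivariant on $\mathfrak h^*\setminus\{0\}$. Its
$\R$-component is at least $1$. By Euler's identity, the map
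$(k,v)\mapsto(kz(v),v)$ preserves the Liouville form
$\langle v,k^{-1}dk\rangle$. The quotient of $H\ltimes S^3$ by the powers of
$z$ is therefore a compact Lie groupoid with a multiplicative contact form.

At regular points, $df$ and $dy$ define a frame with $\phi^*\xi=(f,y)$. In
these coordinates, the reflections at the two poles are
$(f,y)\mapsto(f,-y)$ and $(f,y)\mapsto(f-2y,-y)$. Both lie in $\Gamma$, and
their product has infinite order.
\end{Example}

\section{Structure of contact groupoids with finite monodromy}\label{s:str}

\subsection{The root datum}

We call $\cG$ \emph{normalised} if its monodromy is finite and
$\widetilde M\to M_0$ has a $\cG_0$-equivariant section. This property passes
to finite covers.

Every $\cG$ with finite monodromy has a normalised finite cover. To see this,
take the preimage in $\widetilde M$ of a component of $\widetilde M/\cG_0$.
It is a principal covering of $M_0$ whose group preserves the component of
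$Y$ containing its image under $\kappa$. So it is a finite covering, and the
pull-back of $\widetilde M$ to it has a tautological section.

\begin{Lemma}\label{l:norm}
Let $\cG$ be normalised.
\begin{itemize}\itemsep=0pt
\item[$(a)$] We have $K_x=K_x^0\,Z_{K_x}(\phi T)$ for every frame, and
$\Gamma=W$.
\item[$(b)$] If $r\leq2$, then $B$ is a point, a circle or a closed interval.
Only the ends of the interval are non-regular.
\item[$(c)$] If $r\geq3$, then $\delta$ identifies $\widehat B$ with $\bS$.
The set $\Phi=\bigcup_b\Phi_b$, with its coroots, is a reduced root datum on
$T$ with Weyl group $W$, and
$\Phi_b=\{\alpha\in\Phi\mid\langle b,\alpha^\vee\rangle=0\}$.
\end{itemize}
\end{Lemma}

\begin{proof}
$(a)$ The group $K_x$ fixes one point of the fibre of $\widetilde M$ over
$x$, hence all of them. So it preserves the $K_x^0$-conjugacy class of each
frame. This gives the first claim, and shows that the stabiliser of
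$b\in\widehat B$ is the Weyl group of $\Phi_b$, a subgroup of $W$.

Translate the section so that its image $C$ under $\kappa$ lies in
$\widehat B$. The set $C$ is compact and meets each $\Gamma$-orbit once. Near
each of its points $b$ it is a closed chamber of $\Phi_b$. So $WC$ is open
and closed, and $WC=\widehat B$. Thus $W$ and $\Gamma$ have the same orbits
and the same stabilisers, whence $W=\Gamma$.

$(b)$ By $(a)$, in a chart $V/K_x=V/K_x^0$ is a closed chamber of $D_\phi$.

$(c)$ As $\widehat B$ is compact, $\delta$ is a covering of $\bS$, hence a
diffeomorphism. For a $\Gamma$-invariant inner product each $s_\alpha$ is
orthogonal, so $\alpha$ determines $\alpha^\vee$. By \eqref{eq:roots}, the
set $\{b\mid\alpha\in\Phi_b\}$ is open and closed in the great sphere
$\langle b,\alpha^\vee\rangle=0$. This sphere is connected since $r\geq3$,
which proves the formula for $\Phi_b$. The set $\Phi$ is finite by
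compactness, and it is $\Gamma$-invariant. Two proportional roots belong to a
common $\Phi_b$, so they agree up to sign.
\end{proof}

For $r\geq3$ it follows that $B=\bS$ if $\Phi=\varnothing$. Otherwise $B$ is
a closed Weyl chamber in $\bS$, and is homeomorphic to a cube.

\begin{Lemma}\label{l:conn}
Let $\cG$ be normalised. Unless $r=3$ and $\Phi=\varnothing$, it has a finite
cover with connected isotropy groups.
\end{Lemma}

\begin{proof}
In a chart, the maps $\pi_0(K_v)\to\pi_0(K_x)$ are bijective. They are
injective because coadjoint stabilisers in $K_x^0$ are connected, and
surjective by Lemma~\ref{l:norm}$(a)$. For an open set $U\subset B$, call an
equivariant covering of the part of $M_0$ over $U$ an \emph{unfolding} if
each $\pi_0(K_x)$ acts simply transitively on its fibre. We need an unfolding
over $B$.

Over a chart, $V\times\pi_0(K_x)$ is an unfolding, and it is the only one up
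to isomorphism because $V$ is a ball. So the isomorphisms between two
unfoldings form a locally constant sheaf with non-empty stalks. Consequently,
unfoldings over $U_1$ and $U_2$ can be glued whenever the components of
$U_1\cap U_2$ are simply connected. Repeated bisection into overlapping boxes
gives an unfolding over any cube. Gluing two enlarged hemispheres then gives
one over any sphere of dimension other than two. By Lemma~\ref{l:norm} this
covers all cases.
\end{proof}

\subsection{Equivariant principal bundles}

In this subsection $\cG$ is normalised, has connected isotropy groups, and
has rank $r\geq3$. We use two standard results.
\begin{itemize}\itemsep=0pt
\item Every reduced root datum comes from a compact connected Lie group. An
isomorphism of maximal tori matching the root data extends to the groups,
uniquely up to conjugation by an element of the torus
\cite[Chapter~IX, \S4]{Bou}.
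\item A gerbe with abelian band $\cA$ on a paracompact space has a class in
$H^2(\cA)$. This class is natural for morphisms of gerbes, and vanishes
exactly when there is a global object \cite[Chapter~5]{Br}.
\end{itemize}

Let $K\supset T$ be the compact connected group with root datum $\Phi$. We
regard $\ft^*$ as the $T$-fixed part of $\fk^*$. The stabiliser
$L_b\subset K$ of $b\in\bS$ is connected, with roots $\Phi_b$. Its centre
$Z(L_b)$ is the common kernel of these roots in $T$.

\begin{Definition}
A \emph{$K$-structure} over an open set $U\subset B$ is a smooth
$\cG_0$-equivariant principal right $K$-bundle $Q$ on the part of $M_0$ over
$U$, such that
\[
Q_{x,\phi}=\{u\in Q_x\mid\phi(z)u=uz\text{ for all }z\in T\}
\]
is non-empty for every $(x,\phi)\in\widehat X$ over $U$.
\end{Definition}

Each $Q_{x,\phi}$ is then a single $T$-orbit. For $u\in Q_x$, define
$i_u\colon K_x\to K$ by $gu=u\,i_u(g)$. If $u\in Q_{x,\phi}$, then $i_u$ is
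injective on a maximal torus, hence injective. Comparing roots, we see that
its image is $L_b$, where $b=[x,\phi]$.

\begin{Theorem}\label{t:K}
There is a $K$-structure over $B$. In particular, $\cG_0$ has a faithful
representation.
\end{Theorem}

\begin{proof}
The second claim follows from the first, by taking the vector bundle
associated with a faithful representation of $K$. Let
$p\colon\bS\to B=\bS/W$ be the projection. For a space $Z$ and an abelian Lie
group $A$, write $C_Z(A)$ for the sheaf of continuous $A$-valued functions on
$Z$.

\emph{Step 1: $K$-structures form a gerbe.} Take a chart at $x$ and a frame
$(x,\phi)$ over $b\in\bS$. Extend $\phi^{-1}$ to an isomorphism
$i\colon K_x\to L_b$, and let $K_x$ act on $V\times K$ through $i$. The
defining condition holds at the frames $(v,\phi)$ with $v\in V^{\phi(T)}$. It
is invariant under $\cG_0$ and under $\Gamma=W=N_K(T)/T$, so it holds at all
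frames of $\widehat X$ over the chart. Thus $K$-structures exist locally.

Since $i$ is unique up to conjugation, any two $K$-structures defined near
$x$ have $K_x$-equivariantly isomorphic fibres at $x$. A fixed point in the
fibre of a smooth $K_x$-equivariant fibre bundle extends to an equivariant
local section. Applying this to the bundle of isomorphisms, we see that the
two structures are isomorphic over a smaller chart.

\emph{Step 2: the band.} Let $\cA(U)$ be the group of continuous
$W$-equivariant maps $f\colon p^{-1}(U)\to T$ with $f(b)\in Z(L_b)$ for all
$b$. An automorphism of a $K$-structure is given by a smooth
$\cG_0$-invariant map $a\colon Q\to K$ with $a(uk)=k^{-1}a(u)k$. For
$u\in Q_{x,\phi}$ the element $a(u)$ centralises $L_b$. So it lies in
$Z(L_b)$ and depends only on $b$. The resulting function belongs to $\cA(U)$
and determines $a$. This construction is compatible with isomorphisms, so our
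gerbe has an abelian band $\cA^\infty\subset\cA$. In the model of Step 1,
$\cA^\infty$ consists of the restrictions to $D_\phi$ of the smooth
equivariant maps $V\to K$.

In the same way, infinitesimal automorphisms form a subsheaf
$\mathfrak a^\infty$ of the sheaf $\mathfrak a$ of continuous $W$-equivariant
maps to $\ft$. We claim that $\exp$ induces an isomorphism
$\mathfrak a/\mathfrak a^\infty\to\cA/\cA^\infty$. A germ $f$ of $\cA$ at $b$
can be written as $f(b)\exp g$, with $g$ in $\mathfrak a$ and $g(b)=0$. The
constant $f(b)\in Z(L_b)$ is a germ of $\cA^\infty$, which gives
surjectivity. If $g$ is any germ of $\mathfrak a$ and $\exp g$ extends to a
smooth equivariant map $a\colon V\to K$, then
$g(b)+\log(\exp(-g(b))\,a)$ is a smooth equivariant extension of $g$ near
$b$. This gives injectivity.

Now $\mathfrak a/\mathfrak a^\infty$ is a module over the sheaf of invariant
smooth functions on $M_0$, which has partitions of unity. So it is acyclic,
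and $H^2(B,\cA^\infty)=H^2(B,\cA)$. It remains to show that the class
$o\in H^2(B,\cA)$ of our gerbe is zero.

\emph{Step 3: $H^2(B,\cA)$ is torsion-free.} If $\Phi=\varnothing$, then
$\cA=C_\bS(T)$ and the group is $H^3(\bS,\Z^r)$. Otherwise, identify $B$ with
a closed chamber, with simple roots $\alpha_1,\dots,\alpha_l$ and facets
$B_1,\dots,B_l$. For $b\in B$, the system $\Phi_b$ is generated by the
$\alpha_j$ with $b\in B_j$, and the stabiliser of $b$ in $W$ acts trivially
on $Z(L_b)$. So we have an exact sequence
\[
0\to\cA\to C_B(T)\xrightarrow{(\alpha_j)}\bigoplus_jC_{B_j}(S^1)\to0 .
\]
The last map is onto because $(\alpha_j)\colon T\to(S^1)^l$ is a surjective
submersion, and germs of functions extend from $B_j$ to $B$. As $B$ is
contractible, $C_B(T)$ is acyclic. Hence
\[
H^2(B,\cA)\cong\bigoplus_jH^1\big(B_j,C_{B_j}(S^1)\big)
\cong\bigoplus_jH^2(B_j,\Z).
\]
Each $B_j$ is a disc if $l\geq2$ and a sphere if $l=1$, so this group is
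torsion-free.

\emph{Step 4: the image of $o$ under the inclusion
$\iota\colon\cA\to p_*C_\bS(T)$ is zero.} The map $p$ is closed with finite
fibres, so $H^2(B,p_*C_\bS(T))=H^3(\bS,\Z^r)$. We may therefore assume that
$r=4$ and $\bS=S^3$.

Over open subsets of $\bS$, consider the continuous $\cG_0$-equivariant
principal $T$-bundles on the corresponding part of $\widehat X$ for which
$\phi(z)$ acts as $z$ on the fibre over $(x,\phi)$. The sets $Q_{x,\phi}$ of
a $K$-structure form such a bundle. Any two differ by the pull-back under $q$
of a $T$-bundle. So they form a gerbe with band $C_\bS(T)$, and its direct
image under $p$ has class $\iota_*o$. It is enough to find a global object.

Objects $R_\pm$ exist over the two slightly enlarged hemispheres. Near the
equator $S^2$ they differ by a $T$-bundle with Chern class $n\,\epsilon$,
where $n\in\Z^r$ and $\epsilon$ generates $H^2(S^2,\Z)$. They can be glued if
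$n=0$.

Take a component of $\widehat X$. It fibres over $S^3$, and its fibre $F$ is
a component of some $F_{x,\phi}$. By Lemma~\ref{l:vol} it is orientable. Let
$Z$ be its part over the equator, a closed manifold of dimension $2m+2$. For
$\eta\in\ft^*$, put $a_\pm=\langle\eta,c_1(R_\pm)\rangle$. Each of these
classes is defined on a compact oriented manifold with boundary $Z$, so
$\int_Za_\pm^{m+1}=0$. On $Z$ we have
$a_+=a_-+\langle\eta,n\rangle q^*\epsilon$. On $F_{x,\phi}$ both $R_\pm$
restrict to the bundle $s^{-1}(x)$. Since $\epsilon^2=0$, we obtain
\begin{equation}\label{eq:stokes}
0=\int_Z\big(a_+^{m+1}-a_-^{m+1}\big)
=(m+1)\langle\eta,n\rangle\int_F\langle\eta,c\rangle^m .
\end{equation}
By Lemma~\ref{l:vol} the last factor is a non-zero polynomial in $\eta$.
Hence $n=0$.

\emph{Step 5: conclusion.} For a section $f$ of $p_*C_\bS(T)$, put
\[
(\nu f)(b)=\prod_{w\in W}w\big(f(w^{-1}b)\big).
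\]
This function is $W$-equivariant. If $\alpha\in\Phi_b$, its factors at $b$
come in pairs $z,s_\alpha z$, and $\alpha(z\cdot s_\alpha z)=1$. So $\nu$ is
a homomorphism $p_*C_\bS(T)\to\cA$, and $\nu\circ\iota$ is the $|W|$-th power
map. Step 4 gives $|W|\,o=0$, and Step 3 gives $o=0$.
\end{proof}

\subsection{Low ranks}

\begin{Proposition}\label{p:low}
Let $\cG$ be normalised. Suppose that $r\leq2$ and the isotropy groups are
connected, or that $r=3$ and $\Phi=\varnothing$. Then $\cG_0$ has a faithful
representation.
\end{Proposition}

\begin{proof}
In the first case, fix a $\Gamma$-invariant inner product on $\ft^*$. Let
$\Delta$ be the set of characters of $T$ in a ball about $0$, large enough to
contain a basis of the character lattice. Each $K_x$ has at most one pair of
roots $\pm\alpha$. By convexity and invariance, $\Delta$ is a disjoint union
of unbroken $s_\alpha$-symmetric $\alpha$-strings, and each string is the set
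of weights of an irreducible representation. So $K_x$ has a representation
whose weights, in every frame of $\widehat X$, are the elements of $\Delta$
with multiplicity one. It is faithful, since $K_x$ is connected. It extends
over a chart with the same weights.

By Lemma~\ref{l:norm}$(b)$, $B$ has a finite cover by open sets carrying such
representations, with no triple overlaps, and with overlaps that are unions
of regular open intervals. Over such an interval, lifted to $\widehat B$, the
representations split into weight line bundles. Two line bundles of the same
weight differ by a line bundle on the interval, so they are isomorphic. Hence
the local representations can be glued.

In the second case $B=S^2$, and by Lemma~\ref{l:norm}$(a)$ each $K_x$ acts
trivially on its chart. So the isomorphism classes of irreducible
representations of the isotropy groups form a covering space of $S^2$, which
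must be trivial. By Schur's lemma, the local representations of $\cG_0$
belonging to one sheet form a gerbe banded by the smooth
$\mathbb C^\times$-valued functions. It has a global object because
$H^3(S^2,\Z)=0$. A finite sum of such objects is faithful at one point, and
then at every point.
\end{proof}

\section{Universal and group models}\label{s:main}

\subsection{Equivalence with a compact group}

We say that a co-oriented $\cG$ is \emph{Morita equivalent} to
$\cC(K)=K\ltimes(\fk^*\setminus\{0\})$ if there is a symplectic Morita
bibundle \cite{X} between $\cG_0\times\R_+$ and $\cC(K)$ with a compatible
$\R_+$-action, for which its symplectic form is homogeneous of degree one.

\begin{Proposition}\label{p:morita}
In the situation of Theorem~\ref{t:K}, $\cG$ is Morita equivalent to
$\cC(K)$. More precisely, a $K$-structure $Q$ over $B$ carries a
$K$-invariant contact form $\vartheta$ with nowhere-vanishing moment map
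$\mu\colon Q\to\fk^*$, and
\begin{equation}\label{eq:gauge}
\cG_0\cong(Q\times_{\fk^*}Q)/K,\qquad
\theta_0={\rm pr}_1^*\vartheta-{\rm pr}_2^*\vartheta .
\end{equation}
\end{Proposition}

\begin{proof}
For $u\in Q_x$, the group $i_u(K_x)$ contains a maximal torus of $K$. So
there is a unique covector $\mu(u)$ that is fixed by this group and satisfies
$i_u^*\mu(u)=\xi_x$. It is non-zero.

In the model $V\times K$, identify $V$ with a subset of
$S(\mathfrak l_b^*)\subset S(\fk^*)$. By Lemma~\ref{l:chart}, the ray of
$\mu(v,k)$ is $k^{-1}v$. If $V$ is small, it is a slice at $b$ for the action
of $K$ on $S(\fk^*)$. Moreover, $\cG_0$ and $K\ltimes S(\fk^*)$ both have
orbit space $\bS/W$, and $[\mu]$ induces the identity on it. Thus $Q$ is a
Morita bibundle between these two groupoids. In particular,
\[
\cG_0\ltimes Q=Q\times_{S(\fk^*)}Q=Q\times_{\fk^*}Q .
\]

A multiplicative form on the groupoid of a surjective submersion is a
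coboundary, as one sees using local sections and a partition of unity. So the
pull-back of $\theta_0$ to $\cG_0\ltimes Q$ equals
$t^*\vartheta-s^*\vartheta$ for a one-form $\vartheta$ on $Q$. After
averaging, $\vartheta$ is $K$-invariant. Evaluating this identity on the
generators of the $K$-action shows that the moment map of $\vartheta$ is
$\cG_0$-invariant. Being also $K$-equivariant, its value at $u$ is fixed by
$i_u(K_x)$. Evaluating the identity on $\fk_x$ shows that this value pulls
back to $\xi_x$. So the moment map is $\mu$.

The form $\Omega=d(\tau\vartheta)$ on $Q\times\R_+$ is homogeneous and
compatible with the actions of both $\cG_0\times\R_+$ and $\cC(K)$. It
remains to see that it is non-degenerate. Let $w\in\ker\Omega$. Compatibility
with the first action says that the projection of $w$ to $M$ is
$\omega$-orthogonal to the Lie algebroid of $\cG$, so this projection is
zero. Hence $w$ is generated by some $A\in\fk$, and
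$d\langle\tau\mu,A\rangle=0$ at the point in question. As $\tau\mu$ is a
submersion, $A=0$.
\end{proof}

\subsection{The universal realisation}

We now drop the assumption of co-orientation.

\begin{Theorem}\label{t:main}
For a compact contact groupoid $\cG$ with connected orbit space, the
following conditions are equivalent:
\begin{itemize}\itemsep=0pt
\item[$(i)$] $\cG$ has a realisation in $\cC(\cU_{n,N})$ for some $n$ and
$N$;
\item[$(ii)$] $\cG$ has a realisation in $\cC(\cH)$ for some Lie groupoid
$\cH$ with a faithful representation;
\item[$(iii)$] $\cG$ has finite monodromy;
\item[$(iv)$] $\cG_0$ has a faithful representation.
\end{itemize}
If the rank of $\cG$ is at least four, they are also equivalent to:
\begin{itemize}
\item[$(v)$] a co-oriented finite cover of $\cG$ is Morita equivalent to
$\cC(K)$ for a compact connected Lie group $K$.
\end{itemize}
\end{Theorem}

\begin{proof}
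$(i)\Rightarrow(ii)$ is clear.

$(ii)\Rightarrow(iii)$. By \eqref{eq:cot}, the kernel of $\sT^*\cH\to\cH$ on
an isotropy group is a vector group. The isotropy groups of $\cG$ are
compact, so they inject into $\cH$. Hence $\cG$ has a faithful
representation. So does its restriction to the points of norm one in $M$,
and thus so does the reduced groupoid of a co-oriented cover. For a frame of
that cover, consider the set of weights of $T$ in the representation. This
set is locally constant on $X$ and invariant under conjugation, so it is
constant on $\widehat X$. It is finite, generates the character lattice, and
is permuted by $\Gamma$. Therefore $\Gamma$ is finite.

$(iii)\Rightarrow(iv)$. It suffices to treat a finite cover, so let $\cG$ be
normalised. If $r=3$ and $\Phi=\varnothing$, apply Proposition~\ref{p:low}.
Otherwise, Lemma~\ref{l:conn} lets us assume that the isotropy groups are
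connected. Then apply Proposition~\ref{p:low} if $r\le2$, and
Theorem~\ref{t:K} if $r\geq3$.

$(iv)\Rightarrow(i)$ follows from Proposition~\ref{p:iso} and
Theorem~\ref{t:lift}$(b)$.

For $r\geq4$, $(iii)\Rightarrow(v)$ follows by applying Lemma~\ref{l:conn}
and Proposition~\ref{p:morita} to a normalised cover. Conversely, the
bibundle in $(v)$ is an equivariant principal $K$-bundle on which the
isotropy groups act freely. An associated vector bundle gives $(iv)$.
\end{proof}

\begin{Corollary}\label{c:pi1}
Let $\cG$ be a compact contact groupoid of rank $r$, with $M_0$ connected.
\begin{itemize}\itemsep=0pt
\item[$(a)$] If $\pi_1(M_0)$ is finite and $r\neq2$, then $\cG$ has a
realisation in some $\cC(\cU_{n,N})$. For $r=2$ this can fail.
\item[$(b)$] If $M_0$ is simply connected, the source fibres are connected
and $r\geq4$, then $\cG$ itself is given by \eqref{eq:gauge}, for a free
action of a compact connected Lie group on a closed contact manifold.
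\end{itemize}
\end{Corollary}

\begin{proof}
Part $(a)$ combines Proposition~\ref{p:pi1}, Theorem~\ref{t:main} and
Example~\ref{e:S3}. In $(b)$ the monodromy is again finite. Every covering of
$M_0$ is trivial, and any action of $\cG_0$ preserves its sheets, so $\cG$ is
its only finite cover. Hence $\cG$ can be co-oriented, is normalised and has
connected isotropy groups. Proposition~\ref{p:morita} applies.
\end{proof}

\begin{Remark}\label{r:gerbe}
The implication $(iii)\Rightarrow(iv)$ is false for compact Lie groupoids in
general. Let $E$ be a circle bundle over the three-torus $T^3$ with primitive
Euler class. A generator of $H^3(T^3,\Z)$ pulls back to zero on $E$, so it is
the Dixmier--Douady class of a central $S^1$-extension of $E\times_{T^3}E$.
This extension is a compact Lie groupoid whose isotropy circles have no
monodromy. It has no faithful representation, because a summand of non-zero
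weight would force the class to be torsion. For contact groupoids this
phenomenon is excluded by the spherical geometry of $\widehat B$ together
with \eqref{eq:stokes}.
\end{Remark}

\end{document}
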